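\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}_{\{\!\{r\}\!\}}(d,n)}

\title{\textbf{Hankel Ideals of Polytopal Measures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Kohn, Shapiro and Sturmfels showed that the maximal minors of a Hankel matrix generate all relations among the moments of polytopal measures on a line. They also found the initial ideal and the degree of the moment variety. Their proof rests on results of Eisenbud and Conca. We give a short proof from the division algorithm and the product formula for Gaussian binomial coefficients. For simplices the theorem is a count of monomials, and all other cases follow by setting one variable to zero at a time. We also determine when the minors form a reduced Gr\"obner basis.
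\end{abstract}

\section{Introduction}

Moments of a measure that depends on finitely many parameters often satisfy polynomial equations. For finitely supported measures on a line these are Hankel minors. It is a classical theorem that such minors generate the prime ideals of the secant varieties of a rational normal curve \cite{Conca, Eis, GP}. Kohn, Shapiro and Sturmfels \cite{KSS} found a counterpart for the measures obtained by projecting a polytope to a line.

Consider a simplicial $d$-polytope with $n$ vertices, whose first coordinates are $u_1,\ldots,u_n$. Let $m_i$ be the $i$th moment of the first coordinate of a uniform random point in the polytope. By \cite[Section 3]{KSS}, we have
\begin{equation}
\label{eq:series}
\sum_{i=0}^\infty \binom{d+i}{d}\, m_i\, t^i \,\,=\,\, \frac{A(t)}{(1-u_1t)\cdots(1-u_nt)},
\qquad \deg A \le n-d-1, \quad A(0)=1.
\end{equation}
Now let the $u_j$ and the polynomial $A$ vary freely. The Zariski closure of the resulting points $(m_0:\cdots:m_r)$ in $\PP^r$ is the {\em moment variety} $\MM$. Its prime ideal, initial ideal and degree are given by \cite[Theorem 3.3]{KSS}. Our aim is an elementary proof of that theorem. The idea can be seen for a line segment.

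\begin{example}[$d=1,\,n=2,\,r=3$] \rm
\label{ex:segment}
Write the series (\ref{eq:series}) as $1/(1+b_1t+b_2t^2) = \sum_k h_k t^k$. Then
$$ h_1 = -b_1, \qquad h_2 = b_1^2-b_2, \qquad h_3 = -b_1^3+2b_1b_2, \qquad\text{and}\qquad h_1^3 = 2h_1h_2-h_3. $$
The $h_k$ generate the ring $\RR[b_1,b_2]$. The cubic relation shows that this ring is spanned by the products $h_1^eh_2^ih_3^j$ with $e \le 2$. Give $b_k$ and $h_k$ the weight $k$. Counting the products by weight, we get
$$ \frac{1+q+q^2}{(1-q^2)(1-q^3)} \,\,=\,\, \frac{1}{(1-q)(1-q^2)}. $$
This is the Hilbert series of $\RR[b_1,b_2]$. Hence the products are linearly independent, and every relation among $h_1,h_2,h_3$ is a multiple of the cubic.
\end{example}

The proof in \cite{KSS} has three inputs. Primality and codimension come from Eisenbud's theory of linear sections of determinantal varieties \cite{Eis}. The Gr\"obner basis comes from Conca's work on Hankel matrices \cite{Conca}. The zero set of the minors is then matched with the moment variety by a dimension count, for which \cite{KSS} refers to the recovery algorithm of \cite{GLPR}. Shapiro's recent article \cite{Sha} quotes the theorem from \cite{KSS}. Primality for Hankel matrices with a corner of zeros is also derived in \cite[Proposition 2.4]{CMRS}, again from Eisenbud's results. The same varieties appear as univariate Taylor varieties in \cite[Section 2]{CNOS}. For related moment varieties, Henriksson, Seccia and Yu \cite{HSY} argue with the Cohen--Macaulay property, localization and a degree formula.

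We need none of these tools. We show directly that the monomials outside the expected initial ideal remain linearly independent under the parametrization. Primality, the Gr\"obner basis, the dimension and the degree all follow from this one fact.

The ingredients have precedents. Proving that a spanning set is independent on a parametrization is the usual strategy of standard monomial theory. The basis of symmetric polynomials in Section~\ref{sec3} is in substance known. Weinfeld \cite[Lemma 3.3 and Theorem 5.2]{Wei} obtains a version with Schur polynomials by the same count, following work of Grinberg \cite{Gri} on quotients that generalize the cohomology of the Grassmannian. The induction in Section~\ref{sec4} is a simple instance of the idea behind the principal radical systems of Hochster and Eagon \cite{HE}. Our contribution is the observation that this count and this induction yield the whole theorem. Both steps are proved in full below.

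Section~\ref{sec2} states the theorem and records the leading monomials of the minors. Section~\ref{sec3} treats simplices, and Section~\ref{sec4} completes the proof. Section~\ref{sec5} corrects one word in the original statement. The Gr\"obner basis of minors is called reduced in \cite{KSS}. It is always minimal, but it is reduced only for $r \le 2n-d+1$. For larger $r$ one must first apply Gaussian elimination to the minors.

\section{Moments and Minors}
\label{sec2}

Fix integers $0 \le d < n$ and $r \ge 2n-d$. We set $N = r+d$ and rescale the moments as follows:
$$ c_0 = \cdots = c_{d-1} = 0, \qquad c_{d+i} = \binom{d+i}{d}\, m_i \quad \text{for } 0 \le i \le r. $$
Thus $S_d = \RR[c_d,\ldots,c_N]$ is the ring $\RR[m_0,\ldots,m_r]$. Consider the Hankel matrix
$$
H_d \,\,=\,\, \begin{pmatrix}
c_0 & c_1 & \cdots & c_{N-n} \\
c_1 & c_2 & \cdots & c_{N-n+1} \\
\vdots & \vdots & & \vdots \\
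c_n & c_{n+1} & \cdots & c_N
\end{pmatrix}.
$$
Its rows and columns are numbered from $0$. A term order on $S_d$ is {\em antidiagonal} if the leading monomial of every maximal minor is the product of its antidiagonal entries.

\begin{theorem}[{\cite[Theorem 3.3]{KSS}}]
\label{thm:main}
The maximal minors of $H_d$ generate the homogeneous prime ideal of $\MM$. For every antidiagonal term order they are a minimal Gr\"obner basis, and the initial ideal is $\langle m_{n-d},\ldots,m_{r-n}\rangle^{n+1}$. The variety $\MM$ has dimension $2n-d-1$ and degree $\binom{r-n+d+1}{n}$.
\end{theorem}

We encode the parametrization by the homomorphism
$$ \varphi_d \,:\, S_d \,\rightarrow\, \RR[a_d,\ldots,a_{n-1},b_1,\ldots,b_n], \qquad c_k \mapsto \gamma_k, $$
where
\begin{equation}
\label{eq:param}
\sum_{k=0}^\infty \gamma_k t^k \,\,=\,\, \frac{a_dt^d + \cdots + a_{n-1}t^{n-1}}{1+b_1t+\cdots+b_nt^n}.
\end{equation}
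The kernel of $\varphi_d$ is prime because the target is a domain. It is homogeneous because each $\gamma_k$ is a linear form in the $a_i$. For $a_d=1$, the series (\ref{eq:param}) is $t^d$ times the series (\ref{eq:series}), since every denominator factors over $\CC$. So a form $F$ vanishes on $\MM$ exactly when $\varphi_d(F)|_{a_d=1}=0$. As $\varphi_d(F)$ is homogeneous in the $a_i$, this means $\varphi_d(F)=0$. Therefore $\ker \varphi_d$ is the ideal of $\MM$. It makes no difference whether the parameters in (\ref{eq:series}) are real or complex, since real points are Zariski dense.

We call $c_n,\ldots,c_{N-n}$ the {\em inner variables}. There are $s = N-2n+1 \geq 1$ of them, and up to scaling they are $m_{n-d},\ldots,m_{r-n}$. The other $2n-d$ variables of $S_d$ are {\em outer}. A polynomial is {\em short} if its total degree in the inner variables is at most $n$.

\begin{lemma}
\label{lem:minors}
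The maximal minors of $H_d$ lie in $\ker \varphi_d$. Their antidiagonal products are the monomials of degree $n+1$ in the inner variables, each occurring once. Antidiagonal term orders exist, and for any such order, division by the minors leaves a short remainder.
\end{lemma}

\begin{proof}
Clearing the denominator in (\ref{eq:param}) gives $\gamma_{j+n} + b_1\gamma_{j+n-1} + \cdots + b_n\gamma_j = 0$ for all $j \ge 0$. So the last row of $\varphi_d(H_d)$ is a linear combination of the other rows.

The minor on the columns $j_0 < \cdots < j_n$ has antidiagonal product $c_{k_0}\cdots c_{k_n}$, where $k_i = j_i+n-i$. This rule is a bijection from the sets of $n+1$ columns to the sequences $n \le k_0 \le \cdots \le k_n \le N-n$.

The graded reverse lexicographic order with $c_0 > \cdots > c_N$ satisfies $c_{i+j}\,c_{i'+j'} < c_{i+j'}\,c_{i'+j}$ whenever $i<i'$ and $j<j'$. Hence, in a minor, every term other than the antidiagonal one can be increased by exchanging two columns. Setting $c_0=\cdots=c_{d-1}=0$ does not affect the antidiagonal term, so this order is antidiagonal. Finally, a monomial that is divisible by no antidiagonal product is short.
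\end{proof}

It remains to show that no nonzero short polynomial lies in $\ker \varphi_d$.

\section{Simplices}
\label{sec3}

In this section $d=n-1$, so the polytope is a simplex. We shall use the classical formula for the Gaussian binomial coefficient; see \cite[Chapter 3]{And}.

\begin{lemma}
\label{lem:gauss}
Take $s$ variables of weights $1,2,\ldots,s$. The generating function, by weight, for the monomials of degree at most $n$ in these variables is
$$ G_{n,s}(q) \,\,=\,\, \prod_{i=1}^n \frac{1-q^{s+i}}{1-q^i}. $$
\end{lemma}

\begin{proof}
Both sides equal $1$ if $n=0$ or $s=0$. Otherwise, sorting the monomials by whether the last variable occurs gives $G_{n,s} = G_{n,s-1} + q^s G_{n-1,s}$. The product obeys the same recursion, because $1-q^{n+s} = (1-q^s) + q^s(1-q^n)$.
\end{proof}

\begin{proposition}
\label{prop:simplex}
The map $\varphi_{n-1}$ is injective on short polynomials.
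\end{proposition}

\begin{proof}
Grade $R = \RR[b_1,\ldots,b_n]$ by giving $b_i$ the weight $i$, and write
$$ \frac{1}{1+b_1t+\cdots+b_nt^n} \,\,=\,\, \sum_{k=0}^\infty h_kt^k. $$
Then $h_k$ is homogeneous of weight $k$. With $a = a_{n-1}$, our map sends $c_{n-1+k}$ to $a h_k$ for $0 \le k \le n+s$. The inner variables correspond to $k=1,\ldots,s$.

The identities $b_k = -(h_k + b_1h_{k-1} + \cdots + b_{k-1}h_1)$ for $1 \le k \le n$ show that $h_1,\ldots,h_n$ generate $R$. So $\varphi_{n-1}$ followed by $a \mapsto 1$ is a surjection onto $R$. By Lemma~\ref{lem:minors}, the images of the short monomials already span $R$. These images are the products
\begin{equation}
\label{eq:basis}
h_1^{e_1}h_2^{e_2}\cdots h_{n+s}^{e_{n+s}} \qquad \text{with} \quad e_1+\cdots+e_s \le n.
\end{equation}
By Lemma~\ref{lem:gauss}, the generating function for their exponent vectors, by weight, is
$$ G_{n,s}(q) \cdot \prod_{i=1}^n \frac{1}{1-q^{s+i}} \,\,=\,\, \prod_{i=1}^n \frac{1}{1-q^i}. $$
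This is the Hilbert series of $R$. In each weight, the spanning family (\ref{eq:basis}) thus has as many members as the dimension. Hence it is a basis of $R$, and its multiples by powers of $a$ form a basis of $R[a]$. The map $\varphi_{n-1}$ takes distinct short monomials $c_{n-1}^{e_0}c_n^{e_1}\cdots c_N^{e_{n+s}}$ to distinct members $a^{e_0+\cdots+e_{n+s}}\,h_1^{e_1}\cdots h_{n+s}^{e_{n+s}}$ of this basis.
\end{proof}

\section{From Simplices to Polytopes}
\label{sec4}

We now keep $n$ and $N$ fixed and let $d$ vary. The inner variables do not change.

\begin{proposition}
\label{prop:descent}
For all $0 \le d \le n-1$, the map $\varphi_d$ is injective on short polynomials.
\end{proposition}

\begin{proof}
We use descending induction on $d$, starting from Proposition~\ref{prop:simplex}. Let $d<n-1$, and suppose that $F \neq 0$ is short and $\varphi_d(F)=0$. Since $\varphi_d(c_d) = a_d$ is not a zero divisor, we may divide $F$ by the largest power of $c_d$ that divides it. Then $\overline{F} = F|_{c_d=0}$ is a nonzero short polynomial in $S_{d+1}$. Setting $a_d=0$ in (\ref{eq:param}) gives the series that defines $\varphi_{d+1}$. Hence
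$$ \varphi_{d+1}(\overline{F}) \,\,=\,\, \varphi_d(F)|_{a_d=0} \,\,=\,\, 0, $$
which contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an antidiagonal term order, and divide any $F \in \ker \varphi_d$ by the maximal minors. By Lemma~\ref{lem:minors}, the remainder is short and lies in $\ker \varphi_d$. By Proposition~\ref{prop:descent}, it is zero. So the minors generate the prime ideal $\ker \varphi_d$, and they are a Gr\"obner basis. By Lemma~\ref{lem:minors}, their leading monomials are the minimal generators of $\langle m_{n-d},\ldots,m_{r-n}\rangle^{n+1}$, without repetition.

The short monomials are a basis of $S_d/\ker \varphi_d$. Each is a monomial of degree at most $n$ in the $s$ inner variables times an arbitrary monomial in the $2n-d$ outer variables. The Hilbert series in the usual grading is therefore
$$ \frac{1}{(1-z)^{2n-d}} \,\sum_{i=0}^n \binom{s-1+i}{i} z^i. $$
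The pole at $z=1$ has order $2n-d$, so the projective dimension is $2n-d-1$. The degree is the value of the sum at $z=1$, namely $\binom{n+s}{n} = \binom{r-n+d+1}{n}$.
\end{proof}

\begin{remark} \rm
In the coordinates $c_k$, the argument describes $\ker \varphi_d$ over any field. It also shows that $S_d/\ker \varphi_d$ is a finite free module over the polynomial ring in the outer variables, and hence Cohen--Macaulay. For $d=0$ we recover the classical theorem on the maximal minors of a generic Hankel matrix.
\end{remark}

\section{Reduced Gr\"obner Bases}
\label{sec5}

A minimal Gr\"obner basis, scaled to be monic, is {\em reduced} if no term other than the leading ones lies in the initial ideal. The next result says in what sense this part of \cite[Theorem~3.3]{KSS} holds.

\begin{proposition}
\label{prop:reduced}
Fix an antidiagonal term order. The reduced Gr\"obner basis of the ideal of $\MM$ is obtained from the maximal minors of $H_d$ by Gaussian elimination over $\RR$. It consists of the minors themselves, up to scaling, if and only if $r \le 2n-d+1$.
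\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, the reduced basis consists of the differences $w - \rho(w)$, where $w$ is a monomial of degree $n+1$ in the inner variables and $\rho(w)$ is its short remainder. These forms have degree $n+1$, so they are $\RR$-linear combinations of the minors. They make up the reduced echelon basis of the span of the minors.

The condition $r \le 2n-d+1$ says that $s \le 2$. All terms of a given minor have the same sum of indices. A term lies in the initial ideal exactly when it is a product of $n+1$ inner variables. For $s \le 2$, such a product is determined by its sum of indices, so it must be the leading term.

For $s \ge 3$, the variables $c_n,c_{n+1},c_{n+2}$ are inner. Up to sign, the minor on the columns $1,\ldots,n+1$ is
$$ \det \bigl(c_{n+1+j-i}\bigr)_{0 \le i,j \le n} \,\,=\,\, c_{n+1}^{n+1} \,-\, n\, c_n c_{n+1}^{n-1} c_{n+2} \,+\, \cdots. $$
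The second monomial arises precisely from the $n$ adjacent transpositions. It lies in the initial ideal, so the basis of minors is not reduced.
\end{proof}

\begin{example}[$d=1,\,n=2,\,r=5$] \rm
We return to the segment of Example~\ref{ex:segment}, with two more moments. The initial ideal is $\langle c_2,c_3,c_4\rangle^3$. The minors on the columns $1,2,3$ and $0,2,4$ are
\begin{align*}
\Delta_{123} &\,=\, -\underline{c_3^3} + 2c_2c_3c_4 - c_1c_4^2 - c_2^2c_5 + c_1c_3c_5, \\
\Delta_{024} &\,=\, -\underline{c_2c_3c_4} + c_1c_4^2 + c_2^2c_5 - c_1c_2c_6.
\end{align*}
The leading monomial of the second occurs in the first. In the reduced Gr\"obner basis, $\Delta_{123}$ is replaced by
$$ -\Delta_{123} - 2\Delta_{024} \,\,=\,\, c_3^3 - c_1c_4^2 - c_2^2c_5 - c_1c_3c_5 + 2c_1c_2c_6. $$
\end{example}

\section{Outlook}

We close with two questions suggested by the proof.

\medskip\noindent
{\bf Other Distributions.} The moment varieties of inverse Gaussian and gamma distributions are also determinantal \cite{HSY}. Can their ideals be found by a count like the one in Section~\ref{sec3}?

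\medskip\noindent
{\bf Mixed Moments.} Our argument concerns moments along one axis. For a simplex, the generating function of all mixed moments is the reciprocal of a product of linear polynomials \cite[Lemma 2.1]{KSS}, and multisymmetric polynomials take the place of the ring $R$. An analogue of the basis (\ref{eq:basis}) would give access to the ideals studied in \cite[Section 4]{KSS}.

\end{document}
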